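\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Av}{\mathcal{A}^\delta}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Nonlocal vector calculus on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonlocal Stokes theorem on every closed Riemannian manifold, for differential forms of every degree. It contains the theorem of Montanelli, Slevinsky, and Du on the two-sphere. For horizons below the injectivity radius, our operators are integrals against a prescribed radial kernel, with an explicit geometric weight and a correction of lower order. They are diagonal in the eigenbasis of the Hodge Laplacian, form a complex, and converge to the local operators at a rate that we determine exactly. We also show that radial kernels alone cannot work. On a closed surface, a Stokes theorem with a symmetric averaging operator, for a single radial kernel, forces the curvature to be constant.
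\end{abstract}

\section{Introduction}

The nonlocal vector calculus of Du, Gunzburger, Lehoucq, and Zhou \cite{DGLZ} replaces derivatives in $\R^n$ by integrals over balls of radius $\delta$, the horizon. Montanelli, Slevinsky, and Du \cite{MSD} carried it over to the unit sphere $\Sph^2$. From a kernel that depends only on the distance, they built nonlocal gradient, divergence, and curl operators, and diagonalized them with spherical harmonics. They deduced strong convergence as $\delta\to0$ and the nonlocal Stokes theorem
\begin{align}\label{eq:MSD}
\int_\Sigma \bs{\CC}^\delta\{\bs V\}\cdot\bs x\ud\Omega=\int_{\partial\Sigma}\bs{\mathcal A}^\delta\{\bs V\}\cdot\bs s\ud\omega ,
\end{align}
where $\Sigma$ is a spherical patch and $\bs{\mathcal A}^\delta$ is a symmetric averaging operator. Their argument depends on rotational symmetry, and they left open the cases of higher-dimensional spheres, spheroids, and arbitrary closed surfaces.

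We treat all closed Riemannian manifolds. We first show that integration over a geodesic ball, with a suitable weight, commutes exactly with the exterior derivative and its adjoint. Superposing these ball integrals gives nonlocal operators for any weakly singular or fractional kernel (Sec.~\ref{sec:op}). We then diagonalize the operators and prove a Stokes theorem in every degree, which reduces to \eqref{eq:MSD} on $\Sph^2$. We also examine horizons beyond the injectivity radius (Sec.~\ref{sec:stokes}). Next, we obtain the exact rate of convergence to the local operators, together with $L^p$ estimates (Sec.~\ref{sec:conv}). Finally, we prove a converse. The uncorrected scalar surface curl of Ref.~\cite{MSD} obeys a Stokes theorem with a symmetric average only on surfaces of constant curvature. For kernels of the Euclidean distance in $\R^3$ that are not constant near the origin, it does so only on round spheres (Sec.~\ref{sec:rigid}).

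Several of our tools have a long history. In $\R^n$, it is well known that a nonlocal gradient is the gradient of a convolution; see, e.g., Ref.~\cite{BMS}. The localization of functions of the Laplacian by finite propagation speed is the method of Cheeger, Gromov, and Taylor \cite{CGT}. We compute kernels with Hadamard's parametrix, applied to an equation of Euler--Poisson--Darboux type. For the parametrix, and for spherical means of forms in constant curvature, see Refs.~\cite{EK,Gunther}. Nonlocal complexes of another kind, made of functions of several points, are studied in Refs.~\cite{BSSS,HK}. Our operators, like the weighted operators of Ref.~\cite{MSD}, map one-point fields to one-point fields.

\section{Nonlocal operators and their kernels}\label{sec:op}

Let $M$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, with distance $\rho=\rho(x,y)$, open balls $B_r(x)$, and injectivity radius $\iota$. We identify vector fields with one-forms. The local operators are the exterior derivative $d$, its adjoint $d^*$, and the Hodge Laplacian $\Delta=(d+d^*)^2\ge0$. Let $(\phi_i)$ be an orthonormal basis of real eigenforms, $\Delta\phi_i=\lambda_i\phi_i$, and put $\|\omega\|_{H^t}=\|(1+\Delta)^{t/2}\omega\|_{L^2}$. If $F$ is real and bounded, then $F(\Delta)$ is symmetric and preserves degree and smoothness. It commutes with $d$, with $d^*$, and, when $M$ is oriented, with the Hodge star $\star$.

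We fix a \emph{reference curvature} $\kappa\in\R$. Any value may be used on any manifold: $\kappa=0$ is the simplest, and $\kappa=1$ reproduces Ref.~\cite{MSD}. Define $s$ by $s''+\kappa s=0$, $s(0)=0$, $s'(0)=1$. Let $r_\kappa\in(0,\infty]$ be its first positive zero, and set
\begin{align*}
c=s',\qquad v(r)=|\Sph^{n-1}|\int_0^r s^{n-1},\qquad h=\frac{v''}{v'}=(n-1)\frac cs,\qquad \iota_\kappa=\min(\iota,r_\kappa).
\end{align*}
For $\lambda\ge0$ and $0\le r<r_\kappa$, the spherical function $\varphi(r,\lambda)$ is the regular solution of $\varphi''+h\varphi'+\lambda\varphi=0$ with $\varphi(0,\lambda)=1$, where primes denote derivatives in $r$. We put
\begin{align*}
w(r,\lambda)=\int_0^r\varphi(t,\lambda)v'(t)\ud t,\qquad W_r=w(r,\Delta).
\end{align*}
Since $(v'\varphi')'=-\lambda v'\varphi$, we have
\begin{align}\label{eq:ode}
\varphi'=-\lambda w/v',\qquad w''-hw'+\lambda w=0 .
\end{align}

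\begin{definition}[Kernels]\label{def:kernel}
Let $0<\delta\le r_\kappa$ be finite. A \emph{kernel with horizon $\delta$} is a real measurable function $\gamma$ on $(0,\infty)$ that vanishes on $[\delta,\infty)$ and satisfies $\int|\gamma|r^{n-1}\ud r<\infty$. Its \emph{symbol} is
\begin{align}\label{eq:symbol}
\Lambda(\lambda)=\int_0^\delta\gamma(r)\varphi(r,\lambda)v'(r)\ud r,
\end{align}
and it is \emph{normalized} if $\Lambda(0)=1$. It is \emph{admissible} if $\gamma(t)=\nu((t,\delta])$ for a signed Radon measure $\nu$ on $(0,\delta]$ with $\int r^n\ud|\nu|<\infty$. It is \emph{weakly singular} if, in addition, $\int r^{n-1}\ud|\nu|<\infty$.
\end{definition}

Thus $\nu=-\gamma'$ in the sense of distributions, and a jump of $\gamma$ is an atom of $\nu$. Every right-continuous nonincreasing kernel is admissible. This includes the kernels of truncated fractional gradients.

\begin{lemma}[Bounds and finite propagation]\label{lem:speed}
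Let $0<r<r_\kappa$ and $\lambda\ge0$. Then $|w'(r,\lambda)|\le\max_{[0,r]}v'$. If $r\le r_\kappa/2$, then $|\varphi(r,\lambda)|\le1$, strictly so when $\lambda>0$. For every smooth form $\omega$, the form $\varphi(r,\Delta)\omega$ is supported within distance $r$ of $\supp\omega$.
\end{lemma}

\begin{proof}
For $\lambda=0$ we have $\varphi=1$. For $\lambda>0$, the energy $E=\varphi^2+\varphi'^2/\lambda$ satisfies
\begin{align*}
E(0)=1,\qquad E'=-2h\varphi'^2/\lambda,\qquad (v'^2E)'=2hv'^2\varphi^2 .
\end{align*}
The bounds follow, because $h>0$ on $(0,r_\kappa/2)$, $h<0$ on $(r_\kappa/2,r_\kappa)$, and $\varphi'\neq0$ for small $r>0$.

For the support we use the usual exponential weights. Put $D=d+d^*$, $u=\varphi(r,\Delta)\omega$, and $z=DW_r\omega/v'(r)$. By \eqref{eq:ode},
\begin{align*}
u'=-Dz,\qquad z'=Du-hz,\qquad u(0)=\omega,\qquad z(0)=0 .
\end{align*}
For $\tau>0$, let $\chi=\exp(2\tau\operatorname{dist}(\cdot,\supp\omega))$ and $I(r)=\int_M\chi(|u|^2+|z|^2)$. Since $|[D,\chi]z|\le2\tau\chi|z|$,
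\begin{align*}
I'=2\langle[D,\chi]z,u\rangle-2h\int_M\chi|z|^2\le\big(2\tau+2\max(-h,0)\big)I .
\end{align*}
Hence $I(r)\le C(r)e^{2\tau r}\|\omega\|_{L^2}^2$, with $C(r)$ independent of $\tau$. Letting $\tau\to\infty$ proves the claim.
\end{proof}

In particular, $w(r,\cdot)$ and $\Lambda$ are bounded, and the operators $W_r$ and $\Lambda(\Delta)$ enlarge supports by at most $r$ and $\delta$, respectively.

For $\rho(x,y)<\iota_\kappa$, let $P(x,y)$ be the parallel transport of $k$-covectors from $y$ to $x$ along the shortest geodesic. Write the volume element at $x$, in polar coordinates about $y$, as $\Theta(x,y)s(\rho)^{n-1}\ud\rho\ud\theta$, and define
\begin{align}\label{eq:U}
U(x,y)=\Theta(x,y)^{-1/2}P(x,y).
\end{align}
Both $\Theta$ and $U$ are smooth, with $\Theta=1+O(\rho^2)$ and $\nabla_xU=O(\rho)$. From now on, $\delta_0<\iota_\kappa$ is arbitrary, and constants $C$ depend only on $M$, $\kappa$, and $\delta_0$. The next theorem is the basis of the construction.

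\begin{theorem}[Weighted ball integrals]\label{thm:ball}
In each degree $k$, there is a continuous kernel $S(r,x,y)$, defined for $0<r<\iota_\kappa$ and vanishing for $\rho\ge r$, such that
\begin{align}\label{eq:ball}
W_r\omega(x)=\int_{B_r(x)}\big[U(x,y)+S(r,x,y)\big]\omega(y)\ud y .
\end{align}
Its first derivatives in $(r,x)$ are continuous where $\rho<r$, and
\begin{align}\label{eq:S}
|S|\le Cr^2,\qquad |\partial_rS|+|\nabla_xS|\le Cr\qquad(\rho<r\le\delta_0).
\end{align}
If $M$ has constant curvature $\kappa$ and $k=0$, then $U=1$ and $S=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:ode}, the kernel of $W_r$ is annihilated by $L=\partial_r^2-h(r)\partial_r+\Delta_x$. We build an approximate solution, and then we estimate the error.

\emph{Step 1: the parametrix.} Let $q(r)=\int_0^rs$ and $\Gamma=q(r)-q(\rho)$. Since $q$ is even, $\Gamma$ is smooth for $\rho<\iota_\kappa$, and $\partial_r\Gamma=s(r)>0$. In this step, $s$ and $c$ are evaluated at $\rho$ when no argument is shown, and $\partial_\rho$, $\nabla_\rho$ are radial derivatives in $x$. The identities $c=1-\kappa q$ and $s^2=2q-\kappa q^2$, and the polar form of the Laplacian, give
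\begin{align}\label{eq:Gamma}
c(r)=c-\kappa\Gamma,\qquad s(r)^2-s^2=\Gamma(2c-\kappa\Gamma),\qquad \Delta_x\Gamma=nc+s\,\partial_\rho\log\Theta .
\end{align}
For a distribution $f$ on $\R$ and a smooth kernel $V(x,y)$, the chain rule yields
\begin{align*}
L\big(f(\Gamma)V\big)=f''(\Gamma)\big[s(r)^2-s^2\big]V+f'(\Gamma)\big[(2-n)c(r)+\Delta_x\Gamma+2s\nabla_\rho\big]V+f(\Gamma)\Delta_xV .
\end{align*}
Let $f_0$ be the Heaviside function, $f_j(t)=t^jf_0(t)/j!$ for $j\ge1$, $f_{-1}=f_0'$, and $f_{-2}=f_0''$. Then $f_j'=f_{j-1}$ and $tf_{j-1}=jf_j$ for $j\ge-1$. With \eqref{eq:Gamma} we obtain, for $j\ge0$,
\begin{align}\label{eq:transport}
L\big(f_j(\Gamma)V\big)=f_{j-1}(\Gamma)\,T_jV+f_j(\Gamma)\big[\Delta_x+\kappa j(n-1-j)\big]V,
\end{align}
where
\begin{align*}
T_jV=\big(2s\nabla_\rho+2jc+s\,\partial_\rho\log\Theta\big)V=2s^{1-j}\Theta^{-1/2}\nabla_\rho\big(s^j\Theta^{1/2}V\big).
\end{align*}
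Set $U_0=U$, so that $T_0U_0=0$. Recursively, put $Z_j=[\Delta_x+\kappa j(n-1-j)]U_j$ and solve $T_jU_j=-Z_{j-1}$ by
\begin{align}\label{eq:Uj}
U_j(x,y)=-\frac{1}{2\Theta(x,y)^{1/2}}\int_0^1\frac{\rho\,s(t\rho)^{j-1}}{s(\rho)^j}\,P(x,x_t)\big(\Theta^{1/2}Z_{j-1}\big)(x_t,y)\ud t,
\end{align}
where $x_t=\exp_y(t\exp_y^{-1}x)$. The quotient in the integrand is a smooth even function of $\rho$, so each $U_j$ is smooth. The sum $K_N=\sum_{j=0}^Nf_j(\Gamma)U_j$ is supported in $\{\rho\le r\}$, and we extend it by zero. By \eqref{eq:transport},
\begin{align}\label{eq:residual}
LK_N=f_N(\Gamma)Z_N
\end{align}
in the sense of distributions on $(0,\iota_\kappa)\times M$, for each $y$.

\emph{Step 2: the error.} Choose an integer $m>n/2+1$, and let $N=m+n$. Fix $y$ and a unit $k$-covector $\eta$ at $y$. Let $F(r)=f_N(\Gamma)Z_N\eta$, viewed as a form in $x$, and let $F_i(r)$ be its coefficients in the basis $(\phi_i)$. Since $0\le\Gamma\le Cr^2$ on its support,
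\begin{align}\label{eq:F}
\|F(r)\|_{H^m}\le Cr^{2(N-m)}=Cr^{2n}\qquad(r\le\delta_0).
\end{align}
Define
\begin{align*}
e_i(r)=w(r,\lambda_i)\langle\eta,\phi_i(y)\rangle-\int_M\langle K_N(r,x,y)\eta,\phi_i(x)\rangle\ud x .
\end{align*}
Polar coordinates about $y$ show that the integral is smooth in $r$. Both terms vanish at $r=0$, and both have derivative $v'(r)\langle\eta,\phi_i(y)\rangle+O(r^n)$. So, for each fixed $i$, the quantity $\epsilon_i=(e_i'^2+\lambda_ie_i^2)^{1/2}$ is $O(r^n)$ as $r\to0$. By \eqref{eq:ode} and \eqref{eq:residual}, we have $e_i''-he_i'+\lambda_ie_i=-F_i$. Therefore, almost everywhere on $(0,\delta_0)$,
\begin{align*}
\epsilon_i'\le\max(h,0)\,\epsilon_i+|F_i|\le\Big(\frac{n-1}r+C\Big)\epsilon_i+|F_i| .
\end{align*}
Because $r^{1-n}\epsilon_i\to0$ as $r\to0$, Gr\"onwall's inequality gives
\begin{align*}
|e_i'(r)|\le Cr^{n-1}\int_0^rt^{1-n}|F_i(t)|\ud t,
\end{align*}
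with $C$ independent of $i$. Put $e(r,x,y)\eta=\sum_ie_i(r)\phi_i(x)$. Minkowski's inequality and \eqref{eq:F} yield
\begin{align*}
\|\partial_re(r,\cdot,y)\|_{H^m}\le Cr^{2n+1},\qquad \|e(r,\cdot,y)\|_{H^m}\le Cr^{2n+2}.
\end{align*}
The form $F(t)\in H^m$ depends continuously on $(y,\eta)$. The same estimate, applied to differences, and dominated convergence then show that $e$ and $\partial_re$ are continuous in $(r,y)$ with values in $H^m\subset C^1$.

\emph{Step 3: conclusion.} By construction, the adjoint of the integral operator with kernel $K_N+e$ maps $\phi_i$ to $w(r,\lambda_i)\phi_i$. So this operator is $W_r$. By Lemma~\ref{lem:speed}, its kernel vanishes for $\rho>r$. Hence $e=0$ there, and by continuity also for $\rho=r$. The kernel $S=\sum_{j=1}^Nf_j(\Gamma)U_j+e$ satisfies \eqref{eq:ball} and \eqref{eq:S}. In constant curvature $\kappa$ and degree $0$, we have $\Theta=1$ and $Z_0=0$, so $e$ and all $U_j$ with $j\ge1$ vanish.
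\end{proof}

An admissible kernel is a superposition, with respect to $\nu$, of indicator functions of balls. This suggests the following definition.

\begin{definition}[Nonlocal operators]\label{def:op}
Let $\gamma$ be admissible with horizon $\delta<\iota_\kappa$, and let $\xi(x,y)=-d_x\rho$ be the unit covector at $x$ that points to $y$. Put
\begin{align*}
a(x,y)=\gamma(\rho)U(x,y)+\int_{(\rho,\delta]}S(r,x,y)\ud\nu(r),\qquad
R(x,y)=\int_{(\rho,\delta]}d_x\big[U(x,y)+S(r,x,y)\big]\ud\nu(r).
\end{align*}
The \emph{average} and the \emph{nonlocal exterior derivative} of a smooth form $\omega$ are
\begin{align}
\Av\omega(x)&=\int_{B_\delta(x)}a(x,y)\omega(y)\ud y,\label{eq:A}\\
d^\delta\omega(x)&=\int_{(0,\delta]}\Big(\int_{\partial B_r(x)}\xi\wedge U(x,y)\omega(y)\ud\sigma(y)\Big)\ud\nu(r)+\int_{B_\delta(x)}R(x,y)\omega(y)\ud y,\label{eq:d}
\end{align}
where $\sigma$ is the surface measure.
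\end{definition}

For $\delta\le\delta_0$, the estimates \eqref{eq:S} give
\begin{align}\label{eq:R}
|R(x,y)|\le C\int_{(\rho,\delta]}r\ud|\nu|,\qquad \int|R|\ud y\le C\int r^{n+1}\ud|\nu|,\qquad \int|a|\ud y\le C\int r^n\ud|\nu|,
\end{align}
and the last two bounds also hold with $x$ and $y$ exchanged. If $\gamma$ is weakly singular, all integrals converge absolutely, and $\Av$ and $d^\delta$ are bounded in the supremum norm. For other admissible kernels, the first integral in \eqref{eq:d} converges because of cancellation on each sphere; see the proof of Theorem~\ref{thm:diag}. If $\gamma$ is weakly singular and locally absolutely continuous on $(0,\infty)$, then \eqref{eq:d} becomes
\begin{align}\label{eq:d2}
d^\delta\omega(x)=\int_{B_\delta(x)}\Big[\Theta^{-1/2}\,d_x\big(\gamma(\rho)\big)\wedge P(x,y)+R(x,y)\Big]\omega(y)\ud y .
\end{align}
The correction $R$ is small. For a normalized nonincreasing kernel its $L^1$ norm is $O(\delta)$, while that of the leading term is at least of order $1/\delta$.

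\section{Diagonalization and Stokes theorem in every degree}\label{sec:stokes}

We now identify the integral operators of Definition~\ref{def:op} with diagonal scalings of the local ones.

\begin{theorem}[Diagonalization]\label{thm:diag}
Let $\gamma$ be admissible with horizon $\delta<\iota_\kappa$. On smooth forms of every degree,
\begin{align}\label{eq:diag}
\Av=\Lambda(\Delta),\qquad d^\delta=d\,\Lambda(\Delta)=\Lambda(\Delta)\,d .
\end{align}
In particular, $d^\delta\phi_i=\Lambda(\lambda_i)\,d\phi_i$.
\end{theorem}

\begin{proof}
Fubini's theorem gives $\Lambda(\lambda)=\int w(r,\lambda)\ud\nu(r)$ and, with \eqref{eq:ball}, $\Av=\int W_r\ud\nu(r)=\Lambda(\Delta)$. Next we differentiate \eqref{eq:ball}. Since $S$ vanishes for $\rho=r$ and $|\nabla_y\rho|=1$,
\begin{align}\label{eq:dW}
dW_r\omega(x)=\int_{\partial B_r(x)}\xi\wedge U\omega(y)\ud\sigma(y)+\int_{B_r(x)}d_x[U+S]\,\omega(y)\ud y .
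\end{align}
The left side equals $W_rd\omega(x)$, which is $O(r^n)$ by \eqref{eq:ball}. The last term is $O(r^{n+1})$. So the integral over the sphere is $O(r^n)$, and all three terms are $\nu$-integrable. Integrating \eqref{eq:dW} against $\nu$ gives $\Lambda(\Delta)d\omega=d^\delta\omega$.
\end{proof}

The right sides of \eqref{eq:diag} make sense for every kernel and every horizon. We take them as the definitions of $\Av$ and $d^\delta$ when Definition~\ref{def:op} does not apply. Our main result follows.

\begin{theorem}[Nonlocal Stokes theorem]\label{thm:stokes}
Let $M$ be a closed Riemannian manifold, $\gamma$ a kernel with horizon $\delta$, and $0\le k<n$. For every smooth $k$-form $\omega$ and every smooth $(k+1)$-chain $\Sigma$,
\begin{align}\label{eq:stokes}
\int_\Sigma d^\delta\omega=\int_{\partial\Sigma}\Av\omega .
\end{align}
Moreover:
\begin{enumerate}
\item[(i)] The operators $\Av$ and $d^\delta$ enlarge supports by at most $\delta$.
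\item[(ii)] The average $\Av$ is symmetric, and it commutes with $\star$ if $M$ is oriented.
\item[(iii)] We have $d^\delta d^\delta=0$ and $(d^\delta)^*=d^*\Av$. Hence the nonlocal divergence $\DD^\delta=-(d^\delta)^*$ of a vector field satisfies $\int_O\DD^\delta V=\int_{\partial O}\Av V\cdot\bs n$ on every smooth domain $O$ with outer normal $\bs n$.
\item[(iv)] If $\gamma$ is weakly singular and $\delta<\iota_\kappa$, then the integral operators \eqref{eq:A} and \eqref{eq:d} satisfy \eqref{eq:stokes} for every continuous $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:diag}, $d^\delta\omega=d\Av\omega$, and the classical Stokes theorem gives \eqref{eq:stokes}. Part (i) follows from Lemma~\ref{lem:speed} and \eqref{eq:symbol}. Parts (ii) and (iii) hold because $\Av$ is a bounded real function of $\Delta$. In (iv), both sides of \eqref{eq:stokes} are continuous in $\omega$ for the supremum norm, and smooth forms are dense.
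\end{proof}

Let us compare with Ref.~\cite{MSD}. On functions, denote the bracket in \eqref{eq:d2} by $\alpha(x,y)$; it is a tangent vector at $x$. Since $d^\delta1=0$, we have $\int\alpha(x,y)\ud y=0$, and so
\begin{align*}
d^\delta u(x)=\int_M[u(y)-u(x)]\alpha(x,y)\ud y,\qquad
\DD^\delta V(x)=\int_M\big[V(x)\cdot\alpha(x,y)-V(y)\cdot\alpha(y,x)\big]\ud y .
\end{align*}
These are the formulas for the weighted gradient and divergence in Ref.~\cite{MSD}, with a new choice of $\alpha$. On an oriented surface, the two surface curls are obtained from them by rotation through a right angle.

Now take $M=\Sph^2$, $\kappa=1$, and $\gamma(r)=\gamma_\delta(\cos r)$, where $\gamma_\delta$ is a kernel of Ref.~\cite{MSD}. The hypothesis $\sqrt{1-t^2}\,\gamma_\delta'\in L^1(-1,1)$ made there reads $\int\sin r\ud|\nu|<\infty$. It implies that $\gamma$ is a kernel in our sense, and a weakly singular one if its geodesic horizon is less than $\pi$. We have $\varphi(r,\ell(\ell+1))=P_\ell(\cos r)$, with $P_\ell$ the Legendre polynomial, so
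\begin{align*}
\Lambda(\ell(\ell+1))=2\pi\int_{-1}^1P_\ell(t)\gamma_\delta(t)\ud t .
\end{align*}
This is the scaling $\Lambda_\ell^\delta$ of Ref.~\cite{MSD}.\footnote{The explicit kernels in Sec.~4 of Ref.~\cite{MSD} jump at the horizon. The derivative $\gamma_\delta'$ must then include the Dirac mass at the jump: adding a constant to $\gamma_\delta$ on its support changes $\Lambda_\ell^\delta$, but not the pointwise derivative. This is one reason for working with the measure $\nu$.} Hence the four weighted surface operators defined there coincide with ours, and $\bs{\CC}^\delta\{\bs V\}\cdot\bs x=\star d^\delta V$, where $V$ is the tangential part of $\bs V$. The componentwise average $\bs{\mathcal A}^\delta\{\bs V\}$ has the same toroidal part as $\Av V$, so the two have the same circulation along $\partial\Sigma$. Thus \eqref{eq:MSD} is the case $M=\Sph^2$, $k=1$ of \eqref{eq:stokes}.

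On a general manifold, one would also like the nonlocal complex to have the correct harmonic forms. The monotonicity condition below is the one used by Du and Tian \cite{DT} in the flat periodic setting.

\begin{corollary}[Nonlocal harmonic forms]
In $L^2$, the space $\ker d^\delta\cap\ker(d^\delta)^*$ is the closed span of the $\phi_i$ with $\lambda_i\Lambda(\lambda_i)=0$. Suppose that $\gamma\ne0$ is admissible, $\delta\le r_\kappa/2$, and $\mathrm d\nu=\chi\ud r/v'$ with $\chi\ge0$ nonincreasing. Then this space is $\ker\Delta$, and it is therefore isomorphic to the de Rham cohomology of $M$.
\end{corollary}

\begin{proof}
The first claim follows from $d^\delta(d^\delta)^*+(d^\delta)^*d^\delta=\Delta\Lambda(\Delta)^2$. For the second, let $r_t$ be the length of the interval $\{\chi>t\}$. By \eqref{eq:ode} and Lemma~\ref{lem:speed}, for $\lambda>0$,
\[
\lambda\Lambda(\lambda)=-\int_0^\delta\chi\varphi'\ud r=\int_0^\infty\big[1-\varphi(r_t,\lambda)\big]\ud t>0 .\qedhere
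\]
\end{proof}

We end this section with horizons beyond the injectivity radius. A little more integrability of $\gamma'$ keeps the kernel of $d^\delta$ integrable for every horizon. Without it, the threshold $\iota$ cannot be increased in general.

\begin{theorem}[Large horizons]\label{thm:large}
Let $\kappa=0$, and consider weakly singular kernels $\gamma$ that are locally absolutely continuous on $(0,\infty)$.
\begin{enumerate}
\item[(i)] If $\gamma'\in L^2(r_0,\infty)$ for some $0<r_0<\iota$, then, whatever the horizon, $d^\delta$ has an integral kernel $\alpha$ with $\sup_x\int|\alpha|\ud y+\sup_y\int|\alpha|\ud x<\infty$.
\item[(ii)] On $\Sph^2$, for every $\delta>\pi=\iota$, there is such a kernel $\gamma$ with horizon $\delta$ for which $d^\delta$, acting on functions, is unbounded on $L^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We view $\gamma$ as a radial function on $\R^n$, so that $\Lambda(|\zeta|^2)=\hat\gamma(\zeta)$. We need the classical spectral cluster bound
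\begin{align}\label{eq:cluster}
\sum_{j\le\sqrt{\lambda_i}<j+1}|\phi_i(x)|^2\le C(1+j)^{n-1},\qquad j=0,1,2,\dots,
\end{align}
which can be read off from Theorem~\ref{thm:ball}. Indeed, for a smooth kernel with horizon $\delta_0$, integration by parts gives $a=\gamma(\rho)U+\int\gamma\,\partial_rS\ud r$. By \eqref{eq:S},
\begin{align*}
\sum_i\Lambda(\lambda_i)^2|\phi_i(x)|^2=\|a(x,\cdot)\|_{L^2}^2\le C\|\gamma\|_{L^2(\R^n)}^2 .
\end{align*}
Take $\hat\gamma=\hat\chi*1_{\{j\le|\zeta|<j+1\}}$, where $\chi$ is a fixed smooth radial function supported in the ball of radius $\delta_0$, with $\hat\chi\ge0$ and $\hat\chi(0)>0$. Then $\hat\gamma$ is bounded below on the shell, uniformly in $j$, and $\|\gamma\|_{L^2}^2\le C(1+j)^{n-1}$. This proves \eqref{eq:cluster}.

Now split the given kernel with a smooth cutoff. One part has horizon less than $\iota$, and is covered by \eqref{eq:R} and \eqref{eq:d2}. The other is a compactly supported element of $H^1(\R^n)$; put $g(\tau)=\Lambda(\tau^2)$ for this part. Plancherel's theorem, applied to this part and to its products with the coordinate functions, gives $\int_1^\infty(g^2+g'^2)\tau^{n+1}\ud\tau<\infty$. Hence
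\begin{align*}
\sum_j(1+j)^{n+1}\sup_{[j,j+1]}g^2<\infty .
\end{align*}
The kernel of $d\Lambda(\Delta)$ is $\sum\sqrt{\lambda_i}\,\Lambda(\lambda_i)\,\tilde\phi_i(x)\otimes\phi_i(y)$, where the sum runs over an orthonormal basis of coexact eigenforms, and the eigenforms $\tilde\phi_i=d\phi_i/\sqrt{\lambda_i}$ are orthonormal. By \eqref{eq:cluster}, it is square integrable in each variable, uniformly in the other.

(ii) Let $I=(\pi,\min(\delta,2\pi))$. For $f\in L^1(I)$, the choice $\mathrm d\nu=f\ud r$ gives $d^\delta=\int_If(r)\,dW_r\ud r$. Suppose that all these operators are bounded on $L^1$. By the closed graph theorem, their norms are at most a constant times $\|f\|_{L^1}$. Concentrating $f$ at a point $r\in I$ shows that $dW_r$ is bounded on $L^1$. We apply it to smooth approximations of the Dirac mass at the north pole. It follows that the zonal function
\begin{align*}
Z(\theta)=\sum_{\ell\ge0}\frac{2\ell+1}{4\pi}\,w(r,\ell(\ell+1))P_\ell(\cos\theta)
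\end{align*}
has bounded variation on $\Sph^2$. So it is essentially bounded on compact subsets of $(0,\pi)$.

Here $w(r,\lambda)=2\pi rJ_1(r\sqrt\lambda)/\sqrt\lambda$. Locally uniformly in $\theta\in(0,\pi)$, we have the classical asymptotics
\begin{align*}
J_1(z)&=\sqrt{2/(\pi z)}\,\cos(z-\tfrac{3\pi}4)+O(z^{-3/2}),\\
P_\ell(\cos\theta)&=\sqrt{2/(\pi\ell\sin\theta)}\,\cos\big((\ell+\tfrac12)\theta-\tfrac\pi4\big)+O(\ell^{-3/2}).
\end{align*}
They show that, up to a locally bounded term, $\sqrt{\sin\theta}\,Z(\theta)$ is a nonzero multiple of
\begin{align*}
\sum_{\ell\ge1}\frac{\sin\big((\ell+\frac12)(r-\theta)\big)}{\ell}-\sum_{\ell\ge1}\frac{\cos\big((\ell+\frac12)(r+\theta)\big)}{\ell}.
\end{align*}
As $\theta\to2\pi-r\in(0,\pi)$, the first sum stays bounded and the second diverges logarithmically. This is a contradiction.
\end{proof}

\section{Rate of convergence to the local operators}\label{sec:conv}

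Consider any family of nonnegative normalized kernels, one for each small horizon $\delta\le r_\kappa/2$. No scaling relation between them is assumed. The error is governed by the second moment
\begin{align*}
\mu_\delta=\int_0^\delta\gamma\,\psi\,v'\ud r,\qquad\text{where}\quad \psi(r)=\int_0^r\frac{v}{v'}=\frac{r^2}{2n}+O(r^4).
\end{align*}
Note that $0<\mu_\delta\le\psi(\delta)=O(\delta^2)$.

\begin{lemma}[Estimates of the symbol]\label{lem:symbol}
For all $\lambda\ge0$, we have $|\Lambda(\lambda)|\le1$ and
\begin{align*}
\mu_\delta\lambda\big(1-\lambda\psi(\delta)\big)\le1-\Lambda(\lambda)\le\mu_\delta\lambda .
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from $|\varphi|\le1$. By \eqref{eq:ode}, $1-\varphi(r,\lambda)=\lambda\int_0^rw/v'$, and so
\begin{align}\label{eq:error}
1-\Lambda(\lambda)=\lambda\int_0^\delta\gamma(r)v'(r)\int_0^r\frac{w(t,\lambda)}{v'(t)}\ud t\ud r .
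\end{align}
Since $\varphi\le1$, we have $w\le v$, which gives the upper bound. It also gives $\varphi\ge1-\lambda\psi(\delta)$ on $[0,\delta]$. Hence $w\ge(1-\lambda\psi(\delta))v$ there, which gives the lower bound.
\end{proof}

\begin{theorem}[Sharp convergence]\label{thm:conv}
Let $t\in\R$, and let $\omega$ be a distributional form with $d\omega\in H^t$. Then $d^\delta\omega\to d\omega$ in $H^t$ as $\delta\to0$, and
\begin{align}
\|d^\delta\omega-d\omega\|_{H^t}&\le2^{1-\theta}\mu_\delta^\theta\,\|\Delta^\theta d\omega\|_{H^t}\qquad(0\le\theta\le1),\label{eq:rate}\\
\lim_{\delta\to0}\mu_\delta^{-1}\|d^\delta\omega-d\omega\|_{H^t}&=\|\Delta d\omega\|_{H^t}\in[0,\infty].\label{eq:saturation}
\end{align}
In particular, the error is $o(\mu_\delta)$ only if $d\omega=0$.

If the kernels are also nonincreasing, then for $\delta\le\delta_0$ and $1\le p\le\infty$,
\begin{align}\label{eq:Lp}
\|\Av\|_{L^p\to L^p}\le1+C\delta^2,\qquad \|d^\delta\omega-d\omega\|_{L^p}\le(1+C\delta^2)\mu_\delta\|\Delta d\omega\|_{L^p},
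\end{align}
and $d^\delta\omega\to d\omega$ in $L^p$ whenever $d\omega\in L^p$ and $p<\infty$. All these statements also hold with $(d^\delta)^*$ and $d^*$ in place of $d^\delta$ and $d$.
\end{theorem}

\begin{proof}
We have $d\omega-d^\delta\omega=(1-\Lambda(\Delta))d\omega$, and $0\le1-\Lambda(\lambda)\le\min(2,\mu_\delta\lambda)$ by Lemma~\ref{lem:symbol}. This gives \eqref{eq:rate}, and dominated convergence gives the convergence in $H^t$. The lemma also shows that $(1-\Lambda(\lambda))/\mu_\delta\to\lambda$ for each $\lambda$. Fatou's lemma, together with \eqref{eq:rate} for $\theta=1$, yields \eqref{eq:saturation}. If the limit is zero, then $d\omega$ is both exact and harmonic, so it vanishes.

By \eqref{eq:U} and \eqref{eq:S}, the operator norm of $U+S$ is at most $1+Cr^2$ on $\{\rho<r\}$. The volume of $B_r(x)$ is at most $(1+Cr^2)v(r)$. So Schur's test gives
\begin{align*}
\|W_r\|_{L^p\to L^p}\le(1+Cr^2)v(r).
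\end{align*}
For a nonincreasing normalized kernel, $\nu\ge0$ and $\int v\ud\nu=1$. The first bound in \eqref{eq:Lp} follows from $\Av=\int W_r\ud\nu$, and the second from \eqref{eq:error} with $\Delta$ in place of $\lambda$. The same formula shows that $\Av\eta\to\eta$ in $L^p$ for smooth $\eta$. By density, this holds for all $\eta\in L^p$ when $p<\infty$, and we take $\eta=d\omega$. The proofs for the adjoint are identical.
\end{proof}

\section{Rigidity of radial kernels}\label{sec:rigid}

We now show that the radial kernel has to be corrected. Let $M$ be a closed, connected, oriented surface. Let $D(x,y)$ be either the geodesic distance or, if $M$ is embedded in $\R^3$, the Euclidean distance $|x-y|$. For a weakly singular kernel $\gamma$, put $\KK u(x)=\int_M\gamma(D(x,y))u(y)\ud y$. The radial gradient is
\begin{align*}
\GG_\gamma u(x)=\int_M[u(y)-u(x)]\,d_x\big(\gamma(D(x,y))\big)\ud y=d\KK u-u\,d\KK1,
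\end{align*}
where the last expression, a distribution, serves as the definition. The radial curl $\CC_\gamma$, from one-forms to two-forms, is defined by
\begin{align*}
\int_Mu\,\CC_\gamma\omega=-\int_M\GG_\gamma u\wedge\omega\qquad\text{for all smooth }u .
\end{align*}
Up to the sign of the curl, these are the weighted surface gradient and scalar surface curl of Ref.~\cite{MSD}, written on $M$. On $\Sph^2$, $\CC_\gamma$ is the integrand on the left of \eqref{eq:MSD}.

\begin{definition}[Stokes property]
The operator $\CC_\gamma$ has the \emph{Stokes property} if $\CC_\gamma=d\BB$, in the sense of distributions, for some linear map $\BB$ from smooth one-forms to continuous one-forms that is symmetric in $L^2$.
\end{definition}

This is the weak form of $\int_\Sigma\CC_\gamma\omega=\int_{\partial\Sigma}\BB\omega$. We do not ask that $\BB$ have a finite horizon or be built from $\gamma$. Without symmetry the condition would say nothing about the geometry, since $\CC_\gamma\omega$ has integral zero and is therefore always exact.

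\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\gamma$ be a weakly singular kernel.
\begin{enumerate}
\item[(i)] Let $D$ be the geodesic distance, $\gamma\ne0$, and $\delta<\iota$. Then $\CC_\gamma$ has the Stokes property if and only if $M$ has constant curvature.
\item[(ii)] Let $D$ be the Euclidean distance, and suppose that $\gamma$ is not constant on any interval $(0,\epsilon)$. Then $\CC_\gamma$ has the Stokes property if and only if $M$ is a round sphere.
\end{enumerate}
\end{theorem}

We first turn the Stokes property into a differential equation.

\begin{lemma}[Commutation]\label{lem:commute}
If $\CC_\gamma$ has the Stokes property, then $(\Delta_x-\Delta_y)\,\gamma(D(x,y))=0$ in the sense of distributions off the diagonal.
\end{lemma}

\begin{proof}
For smooth functions $u_1,u_2$, we test $\CC_\gamma=d\BB$ with $u_1$ and $\omega=\star du_2$. This gives
\begin{align*}
\langle\GG_\gamma u_1,du_2\rangle=\int_Mdu_1\wedge\BB(\star du_2)=\langle\star du_1,\BB(\star du_2)\rangle,
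\end{align*}
which is symmetric in $u_1,u_2$. If their supports are disjoint, the left side is $\langle\KK u_1,\Delta u_2\rangle$. So $\langle\KK u_1,\Delta u_2\rangle=\langle\KK u_2,\Delta u_1\rangle$ for all such pairs, which is the claim.
\end{proof}

The next lemma is the key to part (i). When its hypothesis is imposed for all small radii, it is a known characterization of D'Atri spaces \cite{KPV}, and the conclusion follows from a Taylor expansion. Since $\gamma$ may be the indicator function of a ball, we must work with one radius only.

\begin{lemma}[One radius]\label{lem:radius}
Let $0<r<\iota$. If $\Delta_x\rho=\Delta_y\rho$ whenever $\rho(x,y)=r$, then the Gaussian curvature $K$ is constant.
\end{lemma}

\begin{proof}
Fix a unit-speed geodesic, parametrized by $t\in\R$, and a parallel unit normal along it. Let $N(t)$ be the derivative of $K$ in the normal direction. It is enough to prove that $N=0$. A Jacobi field will mean a solution of $J''+KJ=0$.

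For $\tau\in\R$, define Jacobi fields $J_\pm$ by
\begin{align*}
J_-(\tau)=0,\quad J_-'(\tau)=1,\qquad J_+(\tau+r)=0,\quad J_+'(\tau+r)=-1 .
\end{align*}
Their Wronskian is constant, so $b:=J_-(\tau+r)=J_+(\tau)$, and $b>0$ because $r<\iota$. If $x$ and $y$ are the points with parameters $\tau$ and $\tau+r$, then $-\Delta_y\rho=J_-'(\tau+r)/b$ and $-\Delta_x\rho=-J_+'(\tau)/b$. The hypothesis thus says that $a:=J_-'(\tau+r)=-J_+'(\tau)$. The Jacobi field $\partial_\tau J_-$ has value $-1$ and derivative $0$ at $\tau$, while $\partial_\tau J_+$ has value $1$ and derivative $0$ at $\tau+r$. Hence
\begin{align}\label{eq:shift}
b\,\partial_\tau J_-=-(J_++aJ_-),\qquad b\,\partial_\tau J_+=J_-+aJ_+ .
\end{align}
In particular, $\partial_\tau b=(\partial_\tau J_-)(\tau+r)+J_-'(\tau+r)=-a+a=0$. So $b$ is independent of $\tau$, and this is true on every geodesic.

Now vary the geodesic through unit-speed geodesics, with normal variation field $J$. The curvature along it varies by $NJ$. By variation of constants, $b$ varies by $-\ell(J)$, where
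\begin{align}\label{eq:m1}
\ell(J)=\int_\tau^{\tau+r}NJJ_-J_+\ud t .
\end{align}
Therefore the linear form $\ell$ on Jacobi fields is independent of $\tau$. We write it as a Wronskian, $\ell(J)=gJ'-g'J$, with a fixed Jacobi field $g$.

We differentiate \eqref{eq:m1} in $\tau$, with $J$ fixed. There are no boundary terms, and \eqref{eq:shift} gives
\begin{align}\label{eq:m2}
\int_\tau^{\tau+r}NJ\,(J_-^2-J_+^2)\ud t=0 .
\end{align}
Differentiating again, and then using \eqref{eq:m2}, we find
\begin{align*}
b^3\big[(NJ)(\tau+r)+(NJ)(\tau)\big]
&=4\ell(J)+2a\int_\tau^{\tau+r}NJ(J_-^2+J_+^2)\ud t\\
&=4\ell(J)+4a\int_\tau^{\tau+r}NJJ_+^2\ud t .
\end{align*}
These identities hold for all $\tau$ and all $J$, so we may now choose $J=J_-$. This gives $b^4N(\tau+r)=4\ell(J_-+aJ_+)$. The field $J_-+aJ_+$ has value $b$ and derivative $0$ at $\tau+r$, so the right side is $-4bg'(\tau+r)$. As $\tau$ is arbitrary,
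\begin{align}\label{eq:N}
b^3N=-4g'
\end{align}
along the whole geodesic.

Finally, we take $J=J_-$ in \eqref{eq:m2}, which gives $\int NJ_-^3=\ell(J_+)=-g(\tau+r)$. On the other hand, $gJ_-'-g'J_-=g(\tau)$, so that $4g'J_-^3=(gJ_-^3)'-3g(\tau)J_-^2$. By \eqref{eq:N},
\begin{align*}
\int_\tau^{\tau+r}NJ_-^3\ud t=-g(\tau+r)+\frac{3g(\tau)}{b^3}\int_\tau^{\tau+r}J_-^2\ud t .
\end{align*}
Comparing the two expressions, we get $g(\tau)=0$ for all $\tau$. Hence $N=0$ by \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose first that $M$ has constant curvature, or is a round sphere in case (ii), and let $\kappa$ be its curvature. Then $\KK=\Lambda(\Delta)$ on functions, where $\Lambda$ is the symbol of $\gamma(D)$ regarded as a function of $\rho$. This follows from Theorems~\ref{thm:ball} and \ref{thm:diag} in case (i), and from the Funk--Hecke formula in case (ii). So $\KK1$ is constant, $\GG_\gamma=d\Lambda(\Delta)$, and the Stokes property holds with $\BB=\Lambda(\Delta)$. Conversely, assume the Stokes property.

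\emph{Case (i).} On $\{0<\rho<\iota\}$ we have $|\nabla_x\rho|=|\nabla_y\rho|=1$, so Lemma~\ref{lem:commute} reduces to $(\Delta_x\rho-\Delta_y\rho)\gamma'(\rho)=0$. Thus the hypothesis of Lemma~\ref{lem:radius} holds for each $r\in\supp\nu$. This set is not empty, since $\gamma\ne0$.

\emph{Case (ii).} Let $\bs n$ be the inward normal, $\II$ the second fundamental form, and $H$ its trace. Put
\begin{align*}
f=\tfrac12|x-y|^2,\qquad G(f)=\gamma(|x-y|),\qquad p=\bs n(x)\cdot(y-x),\qquad q=\bs n(y)\cdot(x-y).
\end{align*}
Then $|\nabla_xf|^2=2f-p^2$ and $-\Delta_xf=2-H(x)p$, and similarly in $y$. For small $f>0$, Lemma~\ref{lem:commute} becomes
\begin{align}\label{eq:E}
E_1G''(f)+E_2G'(f)=0,\qquad E_1=q^2-p^2,\qquad E_2=H(y)q-H(x)p .
\end{align}
Write $y=\exp_x(te)$, with $e$ a unit tangent vector at $x$. Since $|x-y|=t+O(t^3)$, we may use $(e,f)$ as coordinates near the diagonal. Let $\II(e)=\II(e,e)$ and $T(e)=(\nabla\II)(e,e,e)$. The acceleration of the geodesic in $\R^3$ is its normal curvature times $\bs n$. Taylor's formula at its two ends therefore gives
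\begin{align*}
p=\tfrac12\II(e)t^2+\tfrac16T(e)t^3+O(t^4),\qquad q=\tfrac12\II(e)t^2+\tfrac13T(e)t^3+O(t^4).
\end{align*}
Hence $6E_1=Q_1t^5+O(t^6)$ and $6E_2=Q_2t^3+O(t^4)$, where
\begin{align*}
Q_1(e)=\II(e)T(e),\qquad Q_2(e)=3\,dH(e)\,\II(e)+H\,T(e).
\end{align*}

We claim that either $Q_1\equiv0$, or $Q_2\equiv\beta Q_1$ for a constant $\beta$. Suppose that $Q_1(e_0)\ne0$. Equation \eqref{eq:E} is a smooth family, indexed by $e$, of identities between distributions in $f$. For $e=e_0$, it is a regular first-order linear equation for $G'$ on some interval $(0,f_0)$. So $G'$ is smooth there, and it vanishes either identically or nowhere. The hypothesis on $\gamma$ excludes the first possibility. Thus $E_2=-(G''/G')E_1$ for all $e$, and
\begin{align*}
E_2(e,f)E_1(e_0,f)=E_2(e_0,f)E_1(e,f).
\end{align*}
The leading terms as $f\to0$ give the claim.

Let $O$ be the open set where $\II$ is positive definite. It is not empty, because $M$ is compact. We show that $T=0$ on $O$. This is clear if $Q_1\equiv0$. Otherwise, homogenizing $Q_2=\beta Q_1$ gives a polynomial identity on each tangent plane,
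\begin{align*}
H|e|^2T(e)=\II(e)\big[\beta T(e)-3|e|^2dH(e)\big].
\end{align*}
At a nonumbilic point of $O$, we have $H>0$, and the quadratic forms $\II(e)$ and $|e|^2$ are irreducible over $\R$ and not proportional. So $T(e)=\II(e)l(e)$ for a linear form $l$, and
\begin{align*}
|e|^2\big[H\,l(e)+3\,dH(e)\big]=\beta\,\II(e)\,l(e).
\end{align*}
If $\beta\ne0$, then $|e|^2$ divides $l$, so $l=0$. If $\beta=0$, then $3\,dH=-Hl$. By the Codazzi equations, $\nabla\II$ is the symmetric tensor associated with $T$, and its trace gives $3\,dH=Hl+2\,\II(l,\cdot)$. Hence $Hl+\II(l,\cdot)=0$, and positivity gives $l=0$ again. In the interior of the umbilic set, the surface is locally spherical and $T=0$. By continuity, $T=0$ on all of $O$.

Thus $\II$ is parallel on $O$, and the principal curvatures are constant on each component of $O$. Such a component is then closed, so it equals $M$. By Liebmann's theorem, a closed connected surface in $\R^3$ with constant Gaussian curvature is a round sphere.
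\end{proof}

Part (ii) is related to the characterization of balls by the commutation of the Dirichlet-to-Neumann map with the boundary Laplacian, proved in $\R^3$ by Girouard, Karpukhin, Levitin, and Polterovich \cite{GKLP} and extended by Speciel \cite{Speciel}.

\section{Discussion}

The Stokes theorem, the diagonalization, and the convergence of the surface operators of Ref.~\cite{MSD} hold on every closed Riemannian manifold and in every degree, once the radial kernel is weighted by $\Theta^{-1/2}P$ and corrected at lower order. Theorem~\ref{thm:rigid} shows that some modification is unavoidable on every surface of variable curvature, spheroids included. The correction has no closed form in general. However, the recursion \eqref{eq:Uj} approximates it to any order, and the symbol \eqref{eq:symbol} is a one-dimensional integral that depends only on $\gamma$, $n$, and $\kappa$.

Our calculus is intrinsic. We have not extended the tangential components of the three-dimensional curl of Ref.~\cite{MSD}, which depend on the embedding and do not enter \eqref{eq:MSD}. Nor do we claim the exact geodesic symmetry $|\alpha(x,y)|=|\alpha(y,x)|$, which is used there to factor the nonlocal diffusion operator. Two questions remain open to us: whether Theorem~\ref{thm:rigid}(ii) holds for small horizons and nonzero kernels that are constant near the origin, and whether the hypothesis of Lemma~\ref{lem:radius} implies the D'Atri property in higher dimensions.

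\end{document}
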